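\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{subsection}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\lk{\mathfrak k}
\def\lel{\mathfrak l}
\def\lh{\mathfrak h}
\def\lq{\mathfrak q}
\def\lt{\mathfrak t}
\def\cG{c_{\mathrm G}}
\def\cHZ{c_{\mathrm{HZ}}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\End{\operatorname{End}}
\def\im{\operatorname{Im}}
\def\rmax{\operatorname{rmax}}

\title{Cotangent Disc Bundles of Flag Manifolds and their Symplectic Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

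\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a flag manifold of a compact simple Lie group, with the normal metric.
We show that the Gromov width and the Hofer--Zehnder capacity of the unit disc bundle $D^*M$ both equal the circumference of the sphere attached to a long root.
For complex and quaternionic flag manifolds, and for full flag manifolds of simply laced type, we compute both capacities for every invariant Riemannian metric.
The results come from two estimates for compact homogeneous spaces, proved by compactifying the cotangent bundle to a projective variety.
The same estimates give the capacities for Stiefel manifolds with the normal metric.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a closed Riemannian manifold, and let
$$D^*_gM=\{\xi\in T^*M : |\xi|_g<1\}$$
carry the canonical symplectic form.
The Gromov width $\cG(D^*_gM)$ is the size of the largest symplectic ball in $D^*_gM$.
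The Hofer--Zehnder capacity $\cHZ(D^*_gM)$ measures how far a compactly supported Hamiltonian can oscillate without having a fast periodic orbit.
One has $\cG\leq\cHZ$, and both numbers scale like a length on $M$.
It is a basic problem of quantitative symplectic geometry to find out which lengths they are.

Finiteness of $\cHZ$ is already a theorem where it is known.
Irie (cf. \cite{irie}) obtained it from the loop product.
Albers, Frauenfelder and Oancea (cf. \cite{afo}) proved it whenever the Hurewicz map $\pi_2(M)\to H_2(M;\Z)$ is non-zero, and hence for flag manifolds.
Exact values are much rarer.
Ferreira and Ramos (cf. \cite{fr}) computed the Gromov width for the round $S^2$ and $\R P^2$, and with Vicente (cf. \cite{frv}) they treated spheres of revolution.
Bimmermann computed the Hofer--Zehnder capacity for real and complex projective spaces (cf. \cite{b1}), and studied tangent bundles of Hermitian symmetric spaces (cf. \cite{b2}).
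The Gromov width of a flag manifold itself, viewed as a coadjoint orbit, is also known (cf. \cite{cc,flp}).
For the disc bundle of a flag manifold which is not a symmetric space, we know of no earlier computation of either capacity.

In this paper, we compute both.
Let $K$ be a compact simple Lie group and $M=K/L$ a flag manifold.
Each root $\alpha$ of $K$ which is not a root of $L$ determines a round, totally geodesic $2$-sphere in $M$.
Write $\ell_\alpha$ for its circumference.
We prove the formula
$$\cG(D^*_gM)=\cHZ(D^*_gM)=\min_\alpha\ \ell_\alpha$$
for the normal metric on every flag manifold (Corollary \ref{normalflag}).
We prove it for \emph{all} invariant metrics when $M$ is a complex or quaternionic flag manifold, the octonionic flag manifold $F_4/Spin(8)$, or the full flag manifold of a group of type $A$, $D$ or $E$ (Corollary \ref{allmetrics}).
In each case $D^*_gM$ contains $\chi(M)$ disjoint balls of any size below this value, where $\chi$ is the Euler characteristic.
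For the remaining invariant metrics we have upper and lower bounds, which do not always meet (Remark \ref{left}).

The formula rests on an estimate for any compact homogeneous space $M=K/L$ with a normal metric $g_0$.
Realize $M$ as an orbit in an orthogonal representation $V$.
Let $\rho(V)$ and $\rho(\lk/\lel)$ be the lengths of the longest weights of $V$ and of the isotropy representation.
We show in Theorem \ref{sandwich} that
$$\frac{2\pi}{\rho(V)}\leq\cG(D^*_{g_0}M)\leq\cHZ(D^*_{g_0}M)\leq\frac{2\pi}{\rho(\lk/\lel)}.$$
The outer terms agree for flag manifolds, and also for Stiefel manifolds (Corollary \ref{stiefel}).

The method is to identify a domain in $T^*M$ with the affine variety $K_\C/L_\C$, and then to compactify.
Regular functions of slow growth produce balls.
Orbits of a unipotent subgroup close up to rational curves of small area, and these bound $\cHZ$.
Several ingredients are due to others.
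Applying the theorem of Hofer--Viterbo \cite{hv}, Liu--Tian \cite{lt} and Lu \cite{lu} to a compactified disc bundle is the approach of \cite{b1}.
Our domains are those of non-abelian symplectic cutting, whose relation to group compactifications is explained by Martens and Thaddeus \cite{mt}.
The construction of balls goes back to McDuff and Polterovich \cite{mp}, and we use it in the form, due to Witt Nystr\"om \cite{wn}, in which K\"ahler potentials are glued.
The new points are a model for which the growth along unipotent orbits can be read off from one weight, and the use of an intermediate subgroup to reach metrics which are not normal.

In \S2, we bound the capacities of an affine variety in terms of the growth of a K\"ahler potential.
In \S3, we construct the potentials which model domains in cotangent bundles.
In \S4, we combine these to get the two estimates for homogeneous spaces.
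Flag manifolds are treated in \S5.

\section{Capacities and Potentials}
This section fixes our conventions and proves two lemmas on affine varieties.
The first produces balls, and the second bounds the Hofer--Zehnder capacity.

\subsection{The Two Capacities}
Let $(X,\omega)$ be a symplectic manifold of dimension $2n$.
The ball of \emph{capacity} $c$ is $\{z\in\C^n:\pi|z|^2<c\}$, and $\cG(X)$ is the supremum of the $c$ for which this ball embeds symplectically in $X$.
A smooth, compactly supported function $F\geq0$ on $X$ is \emph{admissible} if it attains its maximum on a non-empty open set, and its Hamiltonian flow has no non-constant periodic orbit of period at most $1$.
The number $\cHZ(X)$ is the supremum of $\max F$ over admissible $F$.

Both capacities are monotone under open symplectic embeddings, and $\cG\leq\cHZ$ (cf. \cite{hz}).
For an open set $\Omega\subset T^*M$ and $t>0$, we write $t\Omega$ for its fibrewise dilate.
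The capacities of $t\Omega$ are $t$ times those of $\Omega$.

\subsection{Potentials}
A \emph{potential} on a connected complex manifold $X$ is a smooth strictly plurisubharmonic function $u$ which is proper and bounded below.
It defines the K\"ahler form
$$\omega_u=i\partial\bar\partial u=d(\im\partial u).$$
With this normalization, $\log(1+|z|^2)$ gives $\C$ the area $2\pi$.
If $X$ is an affine variety, we say that $u$ has \emph{algebraic growth} if
$$u=\tfrac1d\log(1+|f|^2)+O(1)$$
for some integer $d\geq1$ and some morphism $f:X\to\C^r$.

We fix a regularized maximum $\rmax(s,t)$ which equals $\max(s,t)$ for $|s-t|\geq1$.
Applied to two smooth strictly plurisubharmonic functions, it gives another such function (cf. \cite{dem}, Lemma I.5.18).

\begin{lemma}\label{balls}
Let $u$ be a potential on a complex manifold $X$ of dimension $n$.
Let $p:X\to\C^n$ be a holomorphic map with $\log(1+|p|^2)\leq u+O(1)$.
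Suppose $p$ vanishes, and is a local isomorphism, at distinct points $x_1,\ldots,x_k$.
Then for every $c<2\pi$, the manifold $(X,\omega_u)$ contains $k$ disjoint balls of capacity $c$.
\end{lemma}
\begin{proof}
Choose $a,b$ with $c/2\pi<a<b<1$, and set
$$\psi=b\log|p|^2+\tfrac{1-b}2\,u.$$
This function is smooth and strictly plurisubharmonic away from $p^{-1}(0)$.
Since $u-\psi\geq\frac{1-b}2u-O(1)$, the difference $u-\psi$ tends to $+\infty$ at infinity.

For small $r>0$, there are disjoint compact neighbourhoods $B_j$ of the $x_j$ which $p$ identifies with $\{|w|\leq r\}$.
On their union, consider
$$\eta=a\log(|p|^2+\epsilon^2)-c_0.$$
We choose $c_0$ so that $\eta<\psi-1$ on each $\partial B_j$, for all $0<\epsilon\leq1$.
We have $\eta-\psi\geq(a-b)\log|p|^2-O(1)$, uniformly in $\epsilon$.
Hence there is $r'\in(0,r)$, independent of $\epsilon$, such that $\eta>\psi+1$ on $B_j'=B_j\cap\{|p|\leq r'\}$.
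The form $i\partial\bar\partial\eta$ is a multiple of a Fubini--Study form.
It makes the interior of $B'_j$ a symplectic ball of capacity $2\pi ar'^2/(r'^2+\epsilon^2)$.
Fix $\epsilon$ so that this exceeds $c$.

Let $\psi_1$ be $\rmax(\eta,\psi)$ on the $B_j$, and $\psi$ elsewhere.
Choose $c_1$ with $u-c_1<\psi_1-1$ on the $B_j$, and put $u'=\rmax(\psi_1,u-c_1)$.
Then $u'=\eta$ on the $B'_j$.
Further, $u'=u-c_1$ outside a compact set, and also near the zeros of $p$ other than the $x_j$.
So $u'$ is a potential, and $(X,\omega_{u'})$ contains the required balls.

The forms $(1-t)\omega_u+t\omega_{u'}$, for $0\leq t\leq1$, are K\"ahler, and their derivative in $t$ has a compactly supported primitive.
By Moser's argument, $(X,\omega_{u'})$ and $(X,\omega_u)$ are symplectomorphic.
\end{proof}

\subsection{Gromov--Witten Invariants and Periodic Orbits}\label{luthm}
We need the following result of Lu (\cite{lu}, Theorem 1.10), which builds on \cite{hv,lt}.

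Let $(N,\omega)$ be a closed symplectic manifold of dimension at least $4$.
Suppose a genus zero Gromov--Witten invariant of $N$ in the class $A$ is non-zero, and has the homology classes $a_0,a_\infty$ among its insertions.
Let $N_0\subset N_1$ be compact domains with connected smooth boundaries, with $N_0$ in the interior of $N_1$.
Suppose $a_0$ is represented by a cycle in the interior of $N_0$, and $a_\infty$ by a cycle in $N\setminus N_1$.
Let $F$ be a smooth function which takes its minimum on $N_0$ and its maximum outside $N_1$, these two values being isolated among its critical values.
If the flow of $F$ has no non-constant periodic orbit of period at most $1$, then
$$\max F-\min F\leq\omega(A).$$

\begin{lemma}\label{uniruled}
Let $N$ be a smooth connected projective variety of dimension at least $2$, with a K\"ahler form $\omega$ and an effective ample divisor $D$.
Suppose every point of $N\setminus D$ lies on a rational curve of area at most $a$.
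Then $\cHZ(N\setminus D,\omega)\leq a$.
\end{lemma}
\begin{proof}
We first recall the argument of Koll\'ar and Ruan (cf. \cite{ko2,ruan}).
Choose a very general point $x\in N\setminus D$, so that all rational curves through $x$ are free (\cite{ko1}, II.3.11).
Let $A$ be the class of one with least area.
Then $\omega(A)\leq a$.

By minimality, a one-pointed genus zero stable map of class $A$ sending its marked point to $x$ has irreducible domain and is birational onto its image.
These maps are free, so they form a non-empty smooth projective variety of the expected dimension, say $k$.
Requiring the curves to meet $k$ general complete intersections of codimension two gives a positive count.
Thus the invariant with insertions $[x],D^2,\ldots,D^2$ is non-zero.
As $D\cdot A>0$, the divisor axiom lets us add insertions of $D$.
So \S\ref{luthm} applies with $a_0$ the class of a point and $a_\infty=[D]$.

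Let $F\neq0$ be admissible on $N\setminus D$, and extend it by zero.
Put $F_1=\max F-F$.
Choose regular values $s_0<s_1$ of $F_1$ close to its minimum and its maximum.
Choose a smooth function $\kappa$ with $0\leq\kappa'\leq1$, such that $\kappa'$ is positive exactly on $(s_0,s_1)$ and equals $1$ on most of this interval.
Then $\kappa\circ F_1$ has isolated extreme critical values, and no non-constant orbit of period at most $1$.
Its oscillation is as close to $\max F$ as we wish.

Take for $N_0$ a small ball on which $F$ is maximal.
Since $N\setminus D$ is connected and Stein of dimension at least $2$, the support of $F$ lies in the interior of a compact domain $N_1\subset N\setminus D$ with connected smooth boundary.
We conclude that $\max F\leq\omega(A)\leq a$.
\end{proof}

\begin{lemma}\label{lines}
Let $X$ be a smooth affine variety of dimension at least $2$, and $u$ a potential of algebraic growth on $X$.
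Suppose every point of $X$ lies on the image of a non-constant morphism $\gamma:\C\to X$ such that
$$u(\gamma(t))\leq a\log|t|^2+O(1)\qquad\text{as }t\to\infty.$$
Then $\cHZ(X,\omega_u)\leq2\pi a$.
\end{lemma}
\begin{proof}
Write $u=\frac1d\log(1+|f|^2)+O(1)$.
Take the closure of $X$ in some projective space, and blow up centres in the boundary.
By Hironaka's theorem, we obtain a smooth projective variety $N\supset X$ on which $[1:f]$ extends to a morphism.
The boundary $N\setminus X$ is the support of an effective ample divisor $D$, namely a large multiple of the hyperplane at infinity minus a suitable exceptional divisor.

Since $u$ is proper, the pull-back $E$ of the hyperplane at infinity under $[1:f]$ also has support $N\setminus X$.
Fix $k$ with $D\leq kE$.
Let $s_D$ be the section defining $D$, and put $v_D=-\log|s_D|^2$ for a Hermitian metric of positive curvature.
Then $v_D$ tends to $+\infty$ along $D$, and $v_D\leq k\log(1+|f|^2)+O(1)$.
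For $\epsilon>0$, set
$$v=\tfrac1d\log(1+|f|^2)+\epsilon v_D.$$
The form $\omega_v$ extends to a K\"ahler form on $N$, and $v-u$ tends to $+\infty$ along $D$.

Let $F$ be an admissible function on $(X,\omega_u)$.
For large $c_0$, the potential $u'=\rmax(u,v-c_0)$ equals $u$ near the support of $F$, and equals $v-c_0$ near $D$.
Hence $\omega_{u'}$ extends to a K\"ahler form on $N$, and $F$ is admissible for it.
We have $u'\leq(1+\epsilon kd)u+O(1)$.
Jensen's formula now gives
$$\int_\C\gamma^*\omega_{u'}\leq2\pi(1+\epsilon kd)\,a.$$
By Lemma \ref{uniruled}, the right side bounds $\max F$.
Let $\epsilon$ tend to $0$.
\end{proof}

\section{The K\"ahler Model}
Here we attach to a representation a domain in a cotangent bundle, and identify this domain with an affine variety carrying a potential of algebraic growth.

\subsection{The Norm of a Representation}
Let $U$ be a Euclidean space and $Q\subset SO(U)$ a closed connected subgroup, with Lie algebra $\lq$.
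For $Y\in\lq$, we denote by $\|Y\|_U$ the operator norm of $Y$ on $U$.
We view weights as real linear forms, so that an element $Y$ of a Cartan subalgebra acts on a weight space of $U_\C$ by $i\lambda(Y)$.
The set of weights is symmetric about $0$, and $\|Y\|_U=\max_\lambda\lambda(Y)$.
Let
$$B_U=\{\xi\in\lq^*:\xi(Y)<\|Y\|_U\text{ for all }Y\neq0\}.$$
This is a bounded, open, $\Ad$-invariant convex set.

\subsection{The Map $\Phi$}
The complexification $Q_\C$ is a closed subvariety of $\End(U_\C)$.
It carries the $Q\times Q$-invariant potential
$$\varphi(q)=\log(1+\tr q^*q).$$
Left translation identifies $T^*Q$ with $Q\times\lq^*$, and the canonical $1$-form with $\vartheta=\xi(k^{-1}dk)$.
Define a function on $\lq$ by
$$\nu(Y)=\tfrac12\log(1+\tr e^{-2iY}).$$
Using the polar decomposition, we define $\Phi:Q_\C\to T^*Q$ by
$$\Phi(ke^{-iY})=(k,d\nu_Y),\qquad k\in Q,\ Y\in\lq.$$

\begin{lemma}\label{phi}
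The map $\Phi$ is a $Q\times Q$-equivariant diffeomorphism onto $Q\times B_U$, and $\Phi^*\vartheta=\im\partial\varphi$.
\end{lemma}
\begin{proof}
Equivariance follows from the $\Ad$-invariance of $\nu$.

On Hermitian matrices, the Hessian of $\log\tr\exp$ is positive semi-definite, with kernel the scalars.
The matrix $0\oplus(-2iY)$ on $\C\oplus U_\C$ is scalar only for $Y=0$.
So $\nu$ has positive definite Hessian, and $d\nu$ is an open embedding of $\lq$ in $\lq^*$.
Next, $\nu(Y)=\|Y\|_U+O(1)$.
By convexity, the image of $d\nu$ lies in the closure of $B_U$, and being open it lies in $B_U$.
Conversely, for $\xi\in B_U$ the function $\nu-\xi$ is proper and bounded below, so it has a critical point.
Hence the image is all of $B_U$.

Write $q=kP$ with $P=e^{-iY}$.
Since $\tr(P\,dP)$ is real, we get
$$\im\partial\varphi=\frac{\im\tr(q^*dq)}{1+\tr q^*q}=\frac{\im\tr(k^{-1}dk\,P^2)}{1+\tr P^2}=d\nu_Y(k^{-1}dk).\qedhere$$
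\end{proof}

\subsection{The Quotient}\label{quot}
Let $S\subset Q\times Q$ be a closed subgroup which acts freely on $Q$ by $(s_1,s_2)\cdot k=s_1ks_2^{-1}$, and let $M=Q/S$.
We assume that $Q_\C$ is a principal $S_\C$-bundle $\varpi:Q_\C\to X$ over a smooth affine variety $X$.
This will be evident in the two cases that we use.

Let $\Omega_U\subset T^*M$ be the set of covectors whose pull-backs to $Q$ lie in $Q\times B_U$.
Define a function on $X$ by
$$u(x)=\min\{\varphi(q):\varpi(q)=x\}.$$

\begin{prop}\label{model}
The function $u$ is a potential of algebraic growth, and $(X,\omega_u)$ is symplectomorphic to $\Omega_U$.
\end{prop}
\begin{proof}
Let $Z\subset Q_\C$ be the set where $\im\partial\varphi$ vanishes on the tangent spaces of the $S$-orbits.
This is the zero set of a moment map for $S$, and it is a submanifold since $S$ acts freely.
By Lemma \ref{phi}, the map $\Phi$ identifies $Z$ with the part of $Q\times B_U$ consisting of covectors pulled back from $M$.
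So the symplectic quotient $Z/S$ is $\Omega_U$.

The group $S_\C$ acts linearly on $\End(U_\C)$, with $S$ acting unitarily, and the fibres of $\varpi$ are closed orbits.
The points of $Z$ are the critical points of the norm on these orbits.
By the theorem of Kempf and Ness \cite{kn}, each fibre meets $Z$ in one $S$-orbit, on which the norm is minimal.

At a point of $Z$, the Hermitian orthogonal complement of the fibre is a complex subspace tangent to $Z$.
Hence $Z\to X$ is a submersion, $Z/S\to X$ is a diffeomorphism, and $u$ is smooth.
The function $\varphi-u\circ\varpi$ is non-negative and vanishes on $Z$, so its differential vanishes at the points of $Z$.
It follows that $\im\partial\varphi$ and $\varpi^*\im\partial u$ agree on $Z$.
Thus $\omega_u$ is the reduced form.
It is positive, as one sees on the complex subspaces just mentioned.
The sublevel sets of $u$ are images of those of $\varphi$, so $u$ is proper.

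It remains to check the growth.
Take homogeneous generators of positive degree for the ring of $S_\C$-invariant polynomials on $\End(U_\C)$.
Raise them to powers $f_1,\ldots,f_r$ of a common degree $d$.
The vectors which have minimal norm in their orbits form a closed cone, and have closed orbits \cite{kn}.
The only common zero of the $f_j$ on this cone is therefore $0$.
By homogeneity, $\sum|f_j(q)|^2$ is bounded above and below on the cone by positive multiples of $(\tr q^*q)^d$.
The $f_j$ descend to $X$, and we get $u=\frac1d\log(1+\sum|f_j|^2)+O(1)$.
\end{proof}

\section{The Two Estimates}
We now apply the model of \S3 twice, with different groups $Q$, to bound the capacities of a homogeneous space from below and from above.

\subsection{Homogeneous Spaces}
Let $K$ be a compact connected Lie group and $L$ a closed subgroup.
Let $M=K/L$, of dimension $n>0$, with base point $o$.
We write $X$ for the smooth affine variety $K_\C/L_\C$, and $\pr:\lk\to\lk/\lel=T_oM$ for the projection.
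A point of $T^*M$ is a class $[k,\xi]$, where $k\in K$ and $\xi\in\lk^*$ vanishes on $\lel$.

Fix an $\Ad$-invariant inner product on $\lk$.
It induces the \emph{normal metric} $g_0$ on $M$, for which $[k,\xi]$ has norm $|\xi|$.
For an orthogonal representation $V$ of $K$, or of $L$, let $\rho(V)$ be the largest operator norm on $V$ of a unit vector of the Lie algebra.
Equivalently, $\rho(V)$ is the length of the longest weight.

\begin{prop}\label{lower}
Suppose $L$ is the stabilizer of a vector $x$ in an orthogonal representation $V$ of $K$.
Then $D^*_{g_0}M$ contains a ball of any capacity less than $2\pi/\rho(V)$.
If $L$ contains a maximal torus of $K$, it contains $\chi(M)$ disjoint such balls.
\end{prop}
\begin{proof}
We may replace $K$ by its image in $SO(V)$, with the quotient inner product.
Apply Proposition \ref{model} with $Q=K$, $U=V$ and $S=1\times L$.
Since $\|Y\|_V\leq\rho(V)|Y|$, we have
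$$(X,\omega_u)\cong\Omega_V\subset\rho(V)\,D^*_{g_0}M.$$
Consider the morphism $\iota:X\to V_\C$ given by $qL_\C\mapsto qx$.
For each $q$ in a given coset we have $|qx|^2\leq|x|^2\tr q^*q$.
Minimizing over the coset gives $\log(1+|\iota|^2)\leq u+O(1)$.

The differential of $\iota$ at a point of $M\subset X$ is injective, being the complexified differential of the embedding $M\hookrightarrow V$.
So a general affine map $V_\C\to\C^n$ vanishing at $x$, composed with $\iota$, satisfies the hypotheses of Lemma \ref{balls} at $o$.
This gives a ball in $\Omega_V$ of any capacity less than $2\pi$.

Suppose now that $L$ contains a maximal torus $T$.
Then $T$ has $\chi(M)$ fixed points on $M$, and they lie in $V^T$.
The tangent spaces at these points have no zero weight, so they inject into $V/V^T$.
A general linear map $V_\C/V_\C^T\to\C^n$ is an isomorphism on all of their complexifications.
Lemma \ref{balls} then applies at all the fixed points at once.
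\end{proof}

\begin{prop}\label{upper}
Let $g$ be any $K$-invariant metric on $M$, and $H$ a closed connected subgroup with $L\subset H\subset K$.
Suppose $Y\in\lel$ has the eigenvalue $i$ on $(\lh/\lel)_\C$.
Then
$$\cHZ(D^*_gM)\leq2\pi a,\qquad\text{where }a=\max_{h\in H}\,|\pr(\Ad(h)Y)|_g.$$
\end{prop}
\begin{proof}
The hypothesis implies that $n\geq2$ and $a>0$.
We first choose a representation of $H$.
For $R>0$, let
$$C=\{\eta\in\lh^*:|\eta|\leq R,\text{ and }|\eta(\Ad(h)Y)|\leq a\text{ for all }h\in H\}.$$
This is a compact, convex, symmetric, $\Ad(H)$-invariant neighbourhood of $0$.
Fix $R$ so large that $\xi|_\lh$ lies in the interior of $C$ whenever $[k,\xi]\in D^*_gM$.

Let $\lt_H$ be a Cartan subalgebra of $\lh$ containing $Y$, and view $\lt_H^*$ inside $\lh^*$.
For $m\geq1$, let $W$ be the sum of the irreducible complex representations of $H$ with highest weight in $mC$, regarded as a real representation.
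Its weights are exactly the points of the weight lattice of $H$ in $mC\cap\lt_H^*$.
In particular,
$$\|Y\|_W\leq ma.$$
Given $\epsilon>0$, take $m$ so large that $W$ is faithful and the convex hull of its weights contains $(1-\epsilon)m(C\cap\lt_H^*)$.
Averaging over the maximal torus shows that the projection of $C$ to $\lt_H^*$ is $C\cap\lt_H^*$.
So $\|Z\|_W\geq(1-\epsilon)m\max_{\eta\in C}\eta(Z)$ for $Z\in\lt_H$, and by invariance for all $Z\in\lh$.
Therefore $B_W$ contains the interior of $(1-\epsilon)mC$.

Next we apply \S\ref{quot} to
$$Q=K\times H,\qquad U=(\R\oplus V)^{\otimes N}\otimes(\R\oplus W),$$
where $V$ is any faithful orthogonal representation of $K$ and $N\geq1$.
We have $\|(Z_1,Z_2)\|_U=N\|Z_1\|_V+\|Z_2\|_W$, and so $B_U=NB_V\times B_W$.
Let $S=H\times L$ act on $Q$ by
$$(h_1,l)\cdot(k,h)=(kh_1^{-1},\,h_1hl^{-1}).$$
The quotient is $M$, via $(k,h)\mapsto khL$.
The same formula defines the principal $S_\C$-bundle $\varpi:Q_\C\to X$.
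The covector $[k,\xi]$ pulls back to $(\xi,\xi|_\lh)$ at the point $(k,1)$.
Hence
$$\Omega_U=\{[k,\xi]:\xi\in NB_V,\ \xi|_\lh\in B_W\}.$$
For large $N$, this contains $(1-\epsilon)m\,D^*_gM$.

Finally, we find the curves.
Choose $e\in\lh_\C\setminus\lel_\C$ with $[Y,e]=ie$.
Since $e$ shifts the eigenvalues of $Y$, it acts nilpotently in every representation.
For $q\in K_\C$, the map
$$\gamma(t)=q\exp(te)L_\C$$
is thus a non-constant morphism $\C\to X$, and these curves cover $X$.
Write $t=e^{is}$ with $s\in\C$.
Then $\exp(te)=\exp(sY)\exp(e)\exp(-sY)$, and the last factor lies in $L_\C$.
Consequently
$$\gamma(t)=\varpi\big(q,\ \exp(sY)\exp(e)\big).$$
For $|t|\geq1$, the element $(1,\exp(sY))$ has operator norm $|t|^{\|Y\|_W}$ on $U_\C$.
As $u$ is a minimum over the fibres of $\varpi$, we obtain
$$u(\gamma(t))\leq\|Y\|_W\log|t|^2+O(1)\leq ma\log|t|^2+O(1).$$

Proposition \ref{model} and Lemma \ref{lines} give $\cHZ(\Omega_U)\leq2\pi ma$.
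Hence $\cHZ(D^*_gM)\leq2\pi a/(1-\epsilon)$, for every $\epsilon>0$.
\end{proof}

\begin{theorem}\label{sandwich}
Let $M=K/L$ be an orbit in an orthogonal representation $V$ of $K$, and suppose $\lel$ acts non-trivially on $\lk/\lel$.
Then
$$\frac{2\pi}{\rho(V)}\leq\cG(D^*_{g_0}M)\leq\cHZ(D^*_{g_0}M)\leq\frac{2\pi}{\rho(\lk/\lel)}.$$
\end{theorem}
\begin{proof}
The first inequality is Proposition \ref{lower}.
For the last, choose $Y\in\lel$ of length $1/\rho(\lk/\lel)$ with operator norm $1$ on $\lk/\lel$.
Then $Y$ has the eigenvalue $i$ on $(\lk/\lel)_\C$.
Apply Proposition \ref{upper} with $H=K$, noting that $|\pr(\Ad(h)Y)|_{g_0}\leq|Y|$.
\end{proof}

\begin{cor}\label{stiefel}
Let $M$ be one of the Stiefel manifolds
$$SO(r+k)/SO(r)\ \ (r\geq2),\qquad U(r+k)/U(r)\ \ (r\geq1),\qquad Sp(r+k)/Sp(r)\ \ (r\geq1),$$
with $k\geq1$.
Use the inner product $\frac12\tr(Y^tZ)$ in the first case, and $\operatorname{Re}\tr(Y^*Z)$ in the other two.
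Then $\cG(D^*_{g_0}M)=\cHZ(D^*_{g_0}M)=2\pi$.
\end{cor}
\begin{proof}
The manifold $M$ is an orbit in the sum $V$ of $k$ copies of the defining representation, whose non-zero weights have length $1$.
The isotropy representation contains the defining representation of $L$, which also has a weight of length $1$.
So the outer terms in Theorem \ref{sandwich} agree.
\end{proof}

\section{Capacities of Flag Manifolds}
From now on, $L$ is connected and contains a maximal torus $T$ of $K$.
We express the estimates of \S4 in terms of roots, and determine when they meet.

\subsection{Invariant Metrics}
Let $\Delta$ and $\Delta_L$ be the root systems of $K$ and $L$, and $W_L$ the Weyl group of $L$.
Set $\Delta_M=\Delta\setminus\Delta_L$.
The space $\lk/\lel$ is the sum of the real root planes $\mathfrak m_\alpha=\mathfrak m_{-\alpha}$, for $\alpha\in\Delta_M$.
These are pairwise inequivalent representations of $T$.
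Hence they are orthogonal for any invariant metric $g$, and
$$g=x_\alpha\,g_0\quad\text{on }\mathfrak m_\alpha$$
for some numbers $x_\alpha=x_{-\alpha}>0$.
The function $\alpha\mapsto x_\alpha$ is constant on the orbits of $W_L$.
We write $x_{\min}$ for its least value.

\subsection{Root Spheres}
For $\alpha\in\Delta_M$, the orbit of $o$ under the rank one subgroup attached to $\alpha$ is a round $2$-sphere tangent to $\mathfrak m_\alpha$.
It is totally geodesic, being a component of the fixed locus of the torus $(\ker\alpha)^\circ$.
Let $Y_\alpha\in\lt$ be the vector of length $1/|\alpha|$ with $\alpha(Y_\alpha)=1$.
It rotates this sphere with period $2\pi$, and it is conjugate in the rank one subgroup to a vector of $\mathfrak m_\alpha$.
So the great circles are closed geodesics of length
$$\ell_\alpha=\frac{2\pi\sqrt{x_\alpha}}{|\alpha|}.$$

We also set
$$\Delta(\alpha)=\Delta_M\cap(\Z\alpha+\Z\Delta_L).$$
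Then $\Delta_L\cup\Delta(\alpha)$ is a closed, symmetric subset of $\Delta$.
It is therefore the root system of a closed connected subgroup $H_\alpha\supset L$.

\begin{theorem}\label{main}
Let $M=K/L$ be an orbit in an orthogonal representation $V$, with $L$ as above, and let $g$ be an invariant metric.
For every $\alpha\in\Delta_M$,
$$\frac{2\pi\sqrt{x_{\min}}}{\rho(V)}\leq\cG(D^*_gM)\leq\cHZ(D^*_gM)\leq\frac{2\pi}{|\alpha|}\max_{\beta\in\Delta(\alpha)}\sqrt{x_\beta}.$$
Suppose further that some $\alpha\in\Delta_M$ satisfies $|\alpha|=\rho(V)$, and $x_\beta=x_{\min}$ for all $\beta\in\Delta(\alpha)$.
Then
$$\cG(D^*_gM)=\cHZ(D^*_gM)=\min_{\beta\in\Delta_M}\ell_\beta,$$
and $D^*_gM$ contains $\chi(M)$ disjoint balls of any smaller capacity.
\end{theorem}
\begin{proof}
Since $g\geq x_{\min}\,g_0$, the bundle $D^*_gM$ contains $\sqrt{x_{\min}}\,D^*_{g_0}M$.
Proposition \ref{lower} gives the lower bound, together with $\chi(M)$ disjoint balls of any capacity below it.

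For the upper bound, apply Proposition \ref{upper} to $H=H_\alpha$ and $Y=Y_\alpha$.
For $h\in H_\alpha$, the vector $\pr(\Ad(h)Y_\alpha)$ lies in the sum of the $\mathfrak m_\beta$ with $\beta\in\Delta(\alpha)$.
Its $g_0$-length is at most $1/|\alpha|$.
Its $g$-length is therefore at most $\max_{\beta\in\Delta(\alpha)}\sqrt{x_\beta}/|\alpha|$.

Under the additional hypothesis, both bounds equal $\ell_\alpha$.
Every $\beta\in\Delta_M$ is a weight of $V$, because $T_oM\subset V$.
So $|\beta|\leq\rho(V)$, and $\ell_\beta\geq\ell_\alpha$.
\end{proof}

\begin{cor}\label{normalflag}
Let $K$ be simple, let $M$ be a flag manifold of $K$, and let $\theta$ be a long root.
Then
$$\cG(D^*_{g_0}M)=\cHZ(D^*_{g_0}M)=\frac{2\pi}{|\theta|}.$$
\end{cor}
\begin{proof}
Here $M$ is the adjoint orbit of a non-zero vector $x\in\lt$.
We take $V=\lk$, so that $\rho(V)=|\theta|$.
The long roots span $\lt^*$, so one of them does not vanish on $x$, and hence lies in $\Delta_M$.
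All the $x_\beta$ equal $1$, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{allmetrics}
Let $M$ be one of the following, where $r=r_1+\cdots+r_k$ and $k\geq2$:
\begin{enumerate}
\item a complex flag manifold $SU(r)/S(U(r_1)\times\cdots\times U(r_k))$;
\item a full flag manifold $K/T$, with $K$ simple of type $A$, $D$ or $E$;
\item a quaternionic flag manifold $Sp(r)/(Sp(r_1)\times\cdots\times Sp(r_k))$;
\item the octonionic flag manifold $F_4/Spin(8)$.
\end{enumerate}
Then for every invariant Riemannian metric $g$ on $M$,
$$\cG(D^*_gM)=\cHZ(D^*_gM)=\min_{\alpha\in\Delta_M}\ell_\alpha,$$
and $D^*_gM$ contains $\chi(M)$ disjoint balls of any smaller capacity.
\end{cor}
\begin{proof}
In (1) and (2), take $V=\lk$.
In (3), take for $V$ the quaternionic Hermitian matrices of size $r$.
In (4), take the Hermitian $3\times3$ matrices over the octonions.
In these last two cases, $M$ is the orbit of a real diagonal matrix, the non-zero weights of $V$ are the short roots, and $\Delta_M$ consists of short roots.
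So in all four cases, every $\alpha\in\Delta_M$ has length $\rho(V)$.

It suffices to show that each $\Delta(\alpha)$ is a single orbit of $W_L\times\{\pm1\}$.
For then $x_\beta$ is constant on $\Delta(\alpha)$, and we may apply Theorem \ref{main} to any $\alpha$ with $x_\alpha=x_{\min}$.
\begin{enumerate}
\item Suppose $\alpha$ joins the blocks $i$ and $j$.
Then $\Delta(\alpha)$ consists of the roots $\pm(\epsilon_a-\epsilon_b)$, with $a$ in block $i$ and $b$ in block $j$.
\item We have $\Delta(\alpha)=\{\pm\alpha\}$.
\item The lattice $\Z\Delta_L$ consists of the integer vectors with even coordinate sum in each block.
So $\Delta(\alpha)$ consists of the roots $\pm\epsilon_a\pm\epsilon_b$, with $a$ and $b$ as in (1).
\item The $24$ short roots fall into the three non-trivial classes of the weight lattice of $D_4$ modulo its root lattice, and each class has order two.
So $\Delta(\alpha)$ is the set of weights of one of the three $8$-dimensional representations of $Spin(8)$.
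\end{enumerate}
Each of these sets is a single orbit.
\end{proof}

\begin{example}
Let $M=SU(6)/S(U(1)\times U(2)\times U(3))$, with the inner product $-\frac12\tr(YZ)$ on $\lk$.
\begin{itemize}
\item A tangent vector is a triple of off-diagonal blocks $(Z_{12},Z_{13},Z_{23})$, and the invariant metrics are $\sum_{i<j}x_{ij}\tr(Z_{ij}^*Z_{ij})$.
\item Every root has length $2$, so the root spheres have circumferences $\pi\sqrt{x_{ij}}$.
\item Both capacities of $D^*_gM$ equal $\pi\min\{\sqrt{x_{12}},\sqrt{x_{13}},\sqrt{x_{23}}\}$.
\item The $44$-dimensional manifold $D^*_gM$ contains $60$ disjoint balls of any smaller capacity.
\end{itemize}
In particular, the capacities do not change when the two larger parameters increase, although the volume tends to infinity.
\end{example}

\begin{remark}\label{left}
Let $M$ be a flag manifold of a simple group.
Theorem \ref{main} determines the capacities of $D^*_gM$ whenever $x_\beta=x_{\min}$ on $\Delta(\alpha)$ for some long root $\alpha\in\Delta_M$.
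There are two ways in which this can fail.
The value $x_{\min}$ may be attained only at short roots.
For $M=K/T$, our two bounds then differ by a factor of at most $\sqrt2$, or $\sqrt3$ in type $G_2$.
Alternatively, for a partial flag manifold outside type $A$, the function $x_\beta$ need not be constant on $\Delta(\alpha)$.
We do not know whether the formula $\min_\alpha\ell_\alpha$ holds in general in these two situations.
\end{remark}

\end{document}
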